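\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\uc}{\underline{c}}
\newcommand{\eps}{\epsilon}
\newcommand{\am}{\alpha_{\max}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title{A short proof of instability for small waves on running water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hur and Lin showed, under technical assumptions, that small periodic gravity
waves are linearly unstable if they bifurcate from a shear flow at one of its
unstable wave numbers. We give a short proof that needs none of these
assumptions. In streamline coordinates the growing modes form the kernel of a
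single Fredholm operator on H\"older spaces, and the maximum modulus principle
does the rest. We also determine the unstable wave numbers of their class of
shear flows by an index count. This replaces their analysis of neutral limiting
modes and corrects the range of wave numbers that they stated.
\end{abstract}
\maketitle

\section{Introduction}

Consider a two-dimensional ideal fluid under gravity $g>0$, lying between the
bed $y=0$ and a free surface $y=\eta(t;x)$. Its velocity $\mathbf u=(u,v)$ and
pressure $P$ satisfy
\[
\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u=-\nabla P-(0,g),\qquad
\nabla\cdot\mathbf u=0,
\]
with $v=0$ on the bed, and with $v=\eta_t+u\eta_x$ and $P$ constant on the
surface. Every shear flow $(U(y),0)$ of constant depth $h$ is a solution. Its
normal modes, with stream function $\phi(y)e^{ik(x-ct)}$, are governed by the
Rayleigh system \cite{Yih}
\begin{equation}\label{R}
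\begin{gathered}
(U-c)(\phi''-k^2\phi)=U''\phi\quad\text{in }(0,h),\qquad \phi(0)=0,\\
(U(h)-c)^2\phi'(h)=\big(g+U'(h)(U(h)-c)\big)\phi(h).
\end{gathered}
\end{equation}
A wave number $k>0$ is \emph{unstable} if \eqref{R} has a nonzero solution with
$\IM c>0$, and \emph{stable} otherwise. A nonzero solution with real $c>\max U$
signals the bifurcation of periodic traveling waves \cite{DJ,CS}.

The main theorem of Hur and Lin \cite[Theorem 5.1]{HL} asserts that these waves
inherit the instability of the shear flow.\footnote{Statements and numbering
are those of the arXiv text of \cite{HL}. We have not had access to the text of
the erratum \cite{HL2}, and nothing below depends on it.} It concerns flows in
a class $\mathcal K^+$ with one inflection value $U_s\ne U(h)$, such that
$g+U'(h)(U(h)-U_s)>0$. The waves have wave number $\alpha\in(\am/2,\am)$, where
$-\am^2$ is the lowest eigenvalue of a Sturm--Liouville problem. The proof has
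two parts. First, bifurcation from neutral limiting modes, in the manner of
\cite{Lin}, is used to argue that all wave numbers in $(0,\am)$ are unstable.
Second, the instability is carried over to the waves by means of a
Neumann-to-Dirichlet operator, action-angle variables, Steinberg's theorem and
a regularity bootstrap.

The conclusion of the first part is not correct in general. Renardy and Renardy
\cite{RR} found neutral limiting modes traveling at the bottom velocity and at
extreme values of $U$; see also \cite{HL2}. For $C^6$ flows with $U'>0$ and one
nondegenerate inflection point, Liu and Zeng \cite[Theorem 1.3]{LiuZ} determined
the unstable wave numbers, and these need not fill $(0,\am)$.

\medskip
\textbf{The main results.}
We prove that for \emph{every} $C^{2+\beta}$ shear flow, small waves bifurcating
at an unstable wave number have a $C^{2+\beta}$ growing mode of their own period
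(Theorem \ref{T:main}). This contains the theorem of Hur and Lin at every
$\alpha$ for which its premise, the instability of the shear flow, is true.
We then decide exactly when that premise is true (Theorem \ref{T:shear} and
Corollary \ref{C:band}). It can fail even in $(\am/2,\am)$
(Remark \ref{R:stable}). At such $\alpha$ we still obtain a growing mode, but its
period is a multiple of the period of the wave. Whether one of the same period
exists there is not settled by \cite{HL}, and we do not settle it.

\medskip
\textbf{Ideas of the proofs.}
With the steady streamlines as coordinate lines, the vorticity equation and both
surface conditions become the same first-order periodic ODE. Solving it leaves a
Neumann problem with a compact perturbation. We never invert the interior problem
separately, which is what required the technical assumptions in \cite{HL}.
Working in H\"older spaces gives the regularity at no cost. The coordinates are
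Dubreil-Jacotin's \cite{DJ}, and the solution operator of the ODE appears in other
forms in \cite{HL}. The last step is the usual proof of Hurwitz's theorem, applied
to operators (compare \cite{GS}).

For the shear flow we count the negative squares of a conserved form and use
Pontryagin's invariant subspace theorem. This idea comes from the index theory of
Lin and Zeng \cite{LZ}, applied to rigid channels in \cite{LX,LYZ}. What we add
is the count for a free surface. A different short argument for rigid channels,
local in the wave number, is given in \cite{KO}. No result of \cite{HL} is used.

Sections 2 and 3 fix the setting. Section 4 treats shear flows and Section 5
treats periodic waves. The proof of Theorem \ref{T:main}(a) is independent of
Section 4.

\section{Small-amplitude periodic traveling waves}\label{S:steady}

Let $U\in C^{2+\beta}([0,h])$ with $0<\beta<1$. Suppose that \eqref{R} has a
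nonzero solution for $k=\alpha>0$ and $c=\uc>\max U$. Put
\[
V=U-\uc<0,\qquad \psi_0(y)=\int_h^yV,\qquad \gamma(\psi_0(y))=-U'(y).
\]
The waves in question are those on the local bifurcation curve of Constantin and
Strauss \cite[Section 3]{CS}. They are steady in the frame moving with speed
$\uc$ and have period $2\pi/\alpha$. We denote their surface by $\eta_\eps$, their
pressure by $P_\eps$ and their relative stream function by $\psi_\eps$, so that
$-\Delta\psi_\eps=\gamma(\psi_\eps)$ and $\psi_{\eps y}<0$.

The curve is constructed as a continuous curve of $C^{3+\beta}$ height functions.
That is, for $0\le s\le h$ the streamline $\psi_\eps=\psi_0(s)$ is a graph
$y=Y_\eps(x,s)$, with $Y_\eps(x,0)=0$ and $Y_\eps(x,h)=\eta_\eps(x)$, and
\begin{equation}\label{E:Y}
Y_\eps\to Y_0=s\quad\text{in } C^{3+\beta}(\mathbb R\times[0,h])
\quad\text{as }\eps\to0 .
\end{equation}
We need nothing else about the curve.

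In the coordinates $(x,s)$ the relative velocity is
$(u_\eps,u_\eps Y_{\eps x})$, where $u_\eps=V(s)/Y_{\eps s}<0$. The derivative
along the flow, $D_\eps=\psi_{\eps y}\partial_x-\psi_{\eps x}\partial_y$, becomes
$u_\eps\partial_x$. By the vertical Euler equation,
$P_{\eps y}=-g-u_\eps\partial_x(u_\eps Y_{\eps x})$. Hence
\begin{equation}\label{E:coef}
u_\eps\to V\ \text{ in }C^{2+\beta},\qquad
P_{\eps y}\to-g\ \text{ in }C^{1+\beta},\qquad
\gamma'(\psi_\eps)=-\frac{U''(s)}{V(s)}=:G(s).
\end{equation}
Note that $G\in C^\beta$ depends neither on $x$ nor on $\eps$.

\section{Linearization about a periodic wave}

Let $\eta$, $\psi$ and $\omega=-\Delta\psi$ now denote the perturbations of the
surface, the stream function and the vorticity. With the pressure perturbation
eliminated, the linearized problem of \cite[Section 3.1]{HL} is
\begin{equation}\label{L}
\begin{aligned}
\partial_t\omega+D_\eps\omega&=\gamma'(\psi_\eps)D_\eps\psi
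 &&\text{in }0<y<\eta_\eps,\\
\partial_t\eta+\partial_\tau(\psi_{\eps y}\eta)&=-\partial_\tau\psi
 &&\text{on }y=\eta_\eps,\\
\partial_t\partial_n\psi+\partial_\tau(\psi_{\eps y}\partial_n\psi)
 &=-\partial_\tau(\Omega\psi-P_{\eps y}\eta)&&\text{on }y=\eta_\eps,
\end{aligned}
\end{equation}
with $\psi_x=0$ on $y=0$. Here $\partial_\tau=\partial_x+\eta_{\eps x}\partial_y$,
$\partial_n=\partial_y-\eta_{\eps x}\partial_x$ and $\Omega=\gamma(0)=-U'(h)$, and
$D_\eps\omega$ is a directional derivative. A \emph{growing mode} is a nonzero
solution $e^{\lambda t}(\eta(x),\psi(x,y))$ with $\RE\lambda>0$.

In the coordinates $(x,s)$, the operator $\partial_\tau$ becomes $\partial_x$,
while $\Delta$ and $\partial_n$ become
\[
\Delta_\eps=\Big(\partial_x-\frac{Y_{\eps x}}{Y_{\eps s}}\partial_s\Big)^2
+\Big(\frac1{Y_{\eps s}}\partial_s\Big)^2,\qquad
B_\eps=\frac{1+Y_{\eps x}^2}{Y_{\eps s}}\partial_s-Y_{\eps x}\partial_x .
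\]
Multiply the surface conditions by $u_\eps$. A growing mode is then obtained from
any nonzero solution, with $\RE\lambda>0$ and $\psi(x,0)=0$, of
\begin{equation}\label{GM}
\begin{aligned}
(\lambda+u_\eps\partial_x)(-\Delta_\eps\psi)&=u_\eps\partial_x(G\psi)
 &&\text{in }0<s<h,\\
(\lambda+u_\eps\partial_x)(u_\eps\eta)&=-u_\eps\partial_x\psi&&\text{on }s=h,\\
(\lambda+u_\eps\partial_x)(u_\eps B_\eps\psi)
 &=-u_\eps\partial_x(\Omega\psi-P_{\eps y}\eta)&&\text{on }s=h .
\end{aligned}
\end{equation}

\section{Linear instability of free-surface shear flows}

\begin{definition}\label{D:K}
A nonconstant $U\in C^2([0,h])$ is in the class $\mathcal K^+$ if
$U''=-K(y)(U-U_s)$, where $0<\inf K\le\sup K<\infty$ and $U$ takes the value $U_s$
at an interior point.
\end{definition}

This is \cite[Definition 4.1]{HL}, with inflection points understood to be
interior and ``positive'' understood as bounded away from zero, which is
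automatic for continuous $K$.

Throughout this section $U\in\mathcal K^+$ and $U(h)\ne U_s$. Let
\[
\sigma=\frac{g+U'(h)(U(h)-U_s)}{(U(h)-U_s)^2},\qquad
Q_k(\chi)=\int_0^h\big(|\chi'|^2+(k^2-K)|\chi|^2\big)dy-\sigma|\chi(h)|^2,
\]
for $\chi$ in $H=\{\chi\in H^1(0,h):\chi(0)=0\}$. Let $n(k)$ be the negative index
of $Q_k$. It is the number of eigenvalues below $-k^2$ of $-d^2/dy^2-K$ with
$\chi(0)=0$ and $\chi'(h)=\sigma\chi(h)$. The lowest eigenvalue is denoted by
$-\am^2$. A \emph{neutral speed} at $k$ is a real $c\neq U_s$ for which \eqref{R}
has a nonzero solution in $H^2(0,h)$. Let $N(k)$ be the number of neutral speeds.

\begin{theorem}[Instability criterion in $\mathcal K^+$]\label{T:shear}
A wave number $k>0$ is unstable if and only if $N(k)\le n(k)$.
\end{theorem}

\begin{corollary}\label{C:band}
Define $\theta\in(0,1)$ by
\[
\theta=\frac{U_{\max}-U_s}{U_{\max}-U_{\min}}\ \text{ if }U(h)>U_s,\qquad
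\theta=\frac{U_s-U_{\min}}{U_{\max}-U_{\min}}\ \text{ if }U(h)<U_s.
\]
Then $\am>0$, and all but finitely many $k\in[\theta\am,\am)$ are unstable.
If $U$ is monotone, there are no exceptions.
\end{corollary}

The system \eqref{R} is unchanged if a real constant is added to $U$ and $c$, or
if both change sign. Its nonreal speeds come in conjugate pairs. So in the proofs
we assume
\[
U_s=0,\qquad U(h)>0 .
\]
Since $U''=-KU$, the zeros of $U$ are simple, and $U_{\min}<0<U_{\max}$. At a
critical point $U''\ne0$. Hence $U$ has finitely many critical points, and its
level sets are finite.

\subsection{Neutral modes}

The following lemma uses the classical substitution $\phi=(c-U)f$; compare
\cite{Yih} and \cite[Lemma 3.5]{Lin}.

\begin{lemma}\label{L:neutral}
Let $c$ be real, and let $\phi\in H^2$ be a nonzero real solution of \eqref{R}
such that $f=\phi/(c-U)\in L^2$. (This is automatic if $c\ne0$.) Let $y_0$ be the
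largest point of $\{0\}\cup\{U=c\}$. Then:
\begin{itemize}
\item[(a)] $y_0<h$, $\phi=0$ on $[0,y_0]$, $f\in C^1([y_0,h])$, and $ff'>0$ on
$(y_0,h]$;
\item[(b)] $y_0=0$ or $U'(y_0)=0$; moreover $c\neq 0$, and $c(c-U)>0$ on
$(y_0,h]$;
\item[(c)] $((c-U)^2f')'=k^2(c-U)^2f$ on $(y_0,h)$, and $(c-U)^2f'=gf$ at $h$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\{U=c\}$. If $c\neq0$, then $U''\ne0$ near $Z$, and there
$f=(k^2\phi-\phi'')/U''\in L^2$. This proves the parenthetical claim.

Put $p=(c-U)\phi'+U'\phi$. By \eqref{R}, $p'=k^2(c-U)\phi$. Off $Z$ we have
$p=(c-U)^2f'$, and therefore
\begin{equation}\label{E:pf}
(pf)'=(c-U)^2(f'^2+k^2f^2).
\end{equation}
Let $z\in Z$. Since $\phi$ is continuous and $f\in L^2$, we have $\phi(z)=0$, and
so $p(z)=0$. As $U$ is monotone on each side of $z$,
\begin{equation}\label{E:p}
|p(y)|\le k^2|c-U(y)|\,\Big|\int_z^y|\phi|\Big|\qquad\text{for $y$ near $z$}.
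\end{equation}
Thus $pf\to0$ at $z$. Also $pf=0$ at $y=0$ if $0\notin Z$. By \eqref{E:pf}, $f$
vanishes between consecutive points of $\{0\}\cup Z$. Hence $\phi=0$ on $[0,y_0]$
and $y_0<h$, and (c) is a restatement of \eqref{R}. On $(y_0,h]$ the function
$pf$ increases strictly from $0$, so $ff'>0$.

If $y_0\notin Z$, then clearly $f\in C^1([y_0,h])$. If $y_0\in Z$, then $|f|$ and
$|c-U|$ increase just to the right of $y_0$, and there \eqref{E:p} gives
$0<f'/f\le k^2(y-y_0)$. So again $f\in C^1([y_0,h])$, and $f(y_0)\ne0$. This
proves (a).

If $y_0>0$, then $0=\phi'(y_0)=-U'(y_0)f(y_0)$, so $U'(y_0)=0$. Then
$c=U(y_0)\ne0$, and $U''(y_0)=-K(y_0)c$ gives the sign of $c-U$. If $y_0=0$, then
$c-U$ does not vanish on $(0,h]$, which contains a zero of $U$. In both cases (b)
follows.
\end{proof}

\subsection{An indefinite inner product}

Fix $k>0$. For $\xi=(w,\eta,b)$ in $\mathcal H=L^2(0,h)\times\mathbb C^2$, let
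$\phi=\phi_\xi$ solve
\[
-\phi''+k^2\phi=Kw,\qquad\phi(0)=0,\qquad\phi'(h)=b .
\]
Equivalently, for all $\chi\in H$,
\begin{equation}\label{E:weak}
(\phi,\chi)_k:=\int_0^h(\phi'\bar\chi'+k^2\phi\bar\chi)\,dy
=\int_0^hKw\bar\chi\,dy+b\,\bar\chi(h).
\end{equation}
Define a bounded operator on $\mathcal H$ by
\[
A\xi=\big(U(w-\phi),\ U(h)\eta+\phi(h),\ U(h)b+g\eta-U'(h)\phi(h)\big).
\]
Eliminating $w$, $\eta$ and $b$ from $A\xi=c\xi$ gives \eqref{R}. In this way
$\xi\mapsto\phi$ identifies $\ker(A-c)$ with the space of $H^2$ solutions of
\eqref{R}. (For $c=U(h)$ both spaces are trivial, by Lemma \ref{L:neutral}(a).)

Whenever the integral converges, put
\[
\Pi(\xi,\xi_1)=\int_0^h\frac{Kw\bar w_1}{U}\,dy-\eta\bar b_1-b\bar\eta_1
-U'(h)\eta\bar\eta_1 .
\]
By \eqref{E:weak}, the form $[\xi,\xi_1]:=\Pi(A\xi,\xi_1)$ equals
\[
[\xi,\xi_1]=\int_0^hKw\bar w_1\,dy-(\phi,\phi_1)_k
-U(h)(\eta\bar b_1+b\bar\eta_1)-\sigma U(h)^2\eta\bar\eta_1 .
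\]
So it is bounded and Hermitian. Its null space is $\ker A$, by its definition.
Moreover $[A\xi,\xi_1]=\overline{[\xi_1,A\xi]}=\Pi(A\xi,A\xi_1)$ is Hermitian, so
$A$ is symmetric for this form.

\begin{lemma}\label{L:form}
{\rm(a)} The form $[\cdot,\cdot]$ has negative index $n(k)+1$.

{\rm(b)} If $c$ is a neutral speed, then $\ker(A-c)$ is spanned by one vector
$\xi$, and $[\xi,\xi]<0$.

{\rm(c)} $\ker A^2=\ker A$.
\end{lemma}

\begin{proof}
(a) The form $[\xi,\xi]+(\chi-\phi_\xi,\chi-\phi_\xi)_k$ on $\mathcal H\times H$
has the same negative index as $[\cdot,\cdot]$. By \eqref{E:weak} it equals
\[
\int_0^hK|w-\chi|^2dy+Q_k(\chi)-\RE(\bar\zeta_1\zeta_2),
\]
where $\zeta_1=\chi(h)+U(h)\eta$ and $\zeta_2=2b+\sigma(\zeta_1-2\chi(h))$. Since
$U(h)\ne0$, the quantities $w-\chi$, $\chi$, $\zeta_1$, $\zeta_2$ are independent
coordinates. The last term has exactly one negative square.

(b) The system \eqref{R} is real, and each nonzero real solution has
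$\phi(h)\ne0$ by Lemma \ref{L:neutral}(a). So the solution space is
one-dimensional. For a real solution, $w=0$ on $[0,y_0]$ and $w=-Uf$ on
$(y_0,h]$, while $\eta=f(h)$ and $b=((c-U)f'-U'f)(h)$. By
Lemma \ref{L:neutral}(c),
\[
\big(U'f^2-2(c-U)ff'\big)'=U''f^2-2(c-U)(f'^2+k^2f^2).
\]
Integrate this over $(y_0,h)$, using $U''=-KU$ and $(c-U)f=0$ at $y_0$. We get
\[
[\xi,\xi]=c\,\Pi(\xi,\xi)
=cU'(y_0)f(y_0)^2-2\int_{y_0}^hc(c-U)(f'^2+k^2f^2)\,dy .
\]
The integral is positive by Lemma \ref{L:neutral}(b). If $f(y_0)\ne0$, then
$U(y_0)=c$, and $c(c-U)>0$ on $(y_0,h]$ forces $cU'(y_0)\le0$. Hence
$[\xi,\xi]<0$.

(c) Let $\xi_1=A\xi\in\ker A$. Then $\phi_1$ solves \eqref{R} with $c=0$, and
$\phi_1=w_1=U(w-\phi)$. So $\phi_1/U\in L^2$. Lemma \ref{L:neutral}(b), applied to
the real and imaginary parts, gives $\phi_1=0$. Hence $\xi_1=0$.
\end{proof}

\subsection{Proofs of Theorem \ref{T:shear} and Corollary \ref{C:band}}

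We use Pontryagin's theorem (\cite{Pon}, \cite[Chapter IX]{Bog}) in the following
form. \emph{Let $S$ be a bounded invertible self-adjoint operator on a Hilbert
space, with negative index $\nu<\infty$. Then every bounded operator that is
symmetric for $\langle S\cdot,\cdot\rangle$ has an invariant subspace of
dimension $\nu$.}

\begin{proof}[Proof of Theorem \ref{T:shear}]
The form $[\cdot,\cdot]$ is represented by a compact perturbation of the positive
invertible operator $K\oplus I$. On $\mathcal H/\ker A$ it is therefore
represented by an invertible operator, with negative index $\nu=n(k)+1$. Let
$\hat A$ be the operator that $A$ induces on this quotient. By
Lemma \ref{L:form}(c), $0$ is not an eigenvalue of $\hat A$. For $c\ne0$ the
eigenvectors of $\hat A$ lift to eigenvectors of $A$: if $A\xi=c\xi+\xi_0$ with
$\xi_0\in\ker A$, take $\xi+\xi_0/c$.

Suppose that $k$ is stable. Then the eigenvalues of $\hat A$ are the neutral
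speeds. They are algebraically simple. Indeed, if an eigenvector $\xi$ were of the
form $(\hat A-c)\xi_1$, then $[\xi,\xi]=[\xi_1,(\hat A-c)\xi]=0$, contrary to
Lemma \ref{L:form}(b). So every finite-dimensional invariant subspace has
dimension at most $N(k)$. Pontryagin's theorem gives $N(k)\ge n(k)+1$.

Suppose that $k$ is unstable. An eigenvector with nonreal eigenvalue has
$[\xi,\xi]=0$. This vector and the eigenvectors of the neutral speeds are linearly
independent and mutually orthogonal for $[\cdot,\cdot]$. So they span a subspace
of dimension $N(k)+1$ on which the form is nonpositive. Such a subspace has
dimension at most $\nu$, whence $N(k)\le n(k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:band}]
Let $y_s\in(0,h)$ be the last zero of $U$. For real $f\in C^1([y_s,h])$, let
$\chi=Uf$ on $[y_s,h]$ and $\chi=0$ elsewhere. Integration by parts gives
\begin{equation}\label{E:test}
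Q_\kappa(\chi)=\int_{y_s}^hU^2(f'^2+\kappa^2f^2)\,dy-gf(h)^2 .
\end{equation}
Taking $f=1$ and $\kappa=0$ shows that $\am>0$. For $k<\am$ we have $n(k)\ge1$, so
it suffices to show that $N(k)\le1$.

Let $c$ be a neutral speed at $k$. Choose $f$ in Lemma \ref{L:neutral} with
$f,f'>0$ on $(y_0,h]$. Then
\begin{equation}\label{E:energy}
\int_{y_0}^h(c-U)^2(f'f_1'+k^2ff_1)\,dy=gf(h)f_1(h)
\end{equation}
for all $f_1\in C^1([y_0,h])$, subject to $f_1(y_0)=0$ if $U(y_0)\ne c$.

\emph{Case 1: $c\le U_{\min}$.} Then $y_0<y_s$, and $0\le U\le\theta(U-c)$ on
$[y_s,h]$. By \eqref{E:test} and by \eqref{E:energy} with $f_1=f$,
\[
Q_{k/\theta}(\chi)\le\int_{y_s}^h(c-U)^2(\theta^2f'^2+k^2f^2)\,dy-gf(h)^2<0 .
\]
So this case occurs only for $k<\theta\am$.

\emph{Case 2: $c>U_{\max}$.} Suppose that $c_1>c$ is another neutral speed at $k$,
with profile $f_1$. Subtracting the two identities \eqref{E:energy} gives
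\[
\int_0^h\big((c_1-U)^2-(c-U)^2\big)(f'f_1'+k^2ff_1)\,dy=0,
\]
although the integrand is positive. So there is at most one such speed.

\emph{Case 3: $U_{\min}<c\le U_{\max}$.} Then $c=U(y_0)$, where $y_0$ is $0$ or an
interior critical point. This leaves finitely many values of $c$, and none if $U$
is monotone. Each value is a neutral speed for at most one $k$. Indeed, for two
wave numbers the same subtraction gives $(k^2-k_1^2)\int(c-U)^2ff_1\,dy=0$.
\end{proof}

\begin{remark}[A stable wave number in $(\am/2,\am)$]\label{R:stable}
Take
\[
U=\sin(y-\tfrac1{10}),\qquad h=\tfrac\pi2+\tfrac1{10},\qquad g=3,\qquad\alpha=2 .
\]
Then $K=1$, $U_s=0$ and $\sigma=3>0$. The only eigenvalue below $-1$ is
$-1-\mu^2$, where $\mu\coth\mu h=3$, and $2<\mu<3$. Hence
$\alpha\in(\am/2,\am)$, $n(2)=1$, and $n(k)=0$ for $k\ge4$.

For real $c\notin[U_{\min},U_{\max}]$ let
\[
I(c,k)=\min\Big\{\int_0^h(c-U)^2(f'^2+k^2f^2)\,dy:\ f(0)=0,\ f(h)=1\Big\}.
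\]
This is continuous in $c$ and tends to $\infty$ as $|c|\to\infty$. If $I(c,k)=g$,
then $c$ is a neutral speed. The test function $\sinh2y/\sinh 2h$ gives
$I(c,2)<3$ just outside either end of $[U_{\min},U_{\max}]$, because
$(1.1)^2\cdot2\coth2h<3$. So there is a neutral speed on each side, and
$N(2)\geq2$. The test function $\max\{0,1-(h-y)/(c-1)\}$ gives $I(c,k)\to0$ as
$c\downarrow1=U_{\max}$. So $N(k)\ge1$ for every $k$.

Thus waves bifurcate at $\alpha$, and the conditions placed on $U$ and $\alpha$ in
\cite[Theorem 5.1]{HL} hold. Yet, by Theorem \ref{T:shear}, every positive integer
multiple of $\alpha$ is stable.
\end{remark}

\section{Linear instability of periodic waves}

\subsection{The main theorem and examples}

\begin{theorem}[Linear instability of small periodic waves]\label{T:main}
Let $U\in C^{2+\beta}([0,h])$, and let $(\eta_\eps,\psi_\eps)$ be the waves of
Section \ref{S:steady}, of period $2\pi/\alpha$ and speed $\uc$.

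{\rm(a)} Suppose that $k=j\alpha/m$ is an unstable wave number of $U$, for some
positive integers $j$ and $m$. Then for all sufficiently small $\eps>0$ the
problem \eqref{L} has a growing mode of period $2\pi m/\alpha$, with
\[
\eta\in C^{2+\beta}(\mathbb R),\qquad
\psi\in C^{2+\beta}(\{0\le y\le\eta_\eps(x)\}).
\]
In particular, if $\alpha$ is unstable, there is such a mode with the period of
the wave.

{\rm(b)} If $U\in\mathcal K^+$ and $U(h)\ne U_s$, then the hypothesis of {\rm(a)}
holds for some $j$ and $m$, whatever $\alpha$ is. It holds with $j=m=1$ exactly
when $N(\alpha)\le n(\alpha)$. This is so for all but finitely many
$\alpha\in[\theta\am,\am)$, and for all of them if $U$ is monotone.
\end{theorem}

\begin{remark}[Examples]
The example of \cite[Remark 5.2]{HL} is $U=a\sin b(y-h/2)$, with $a>0$ and
$0<bh\le\pi$. It is monotone and has $\theta=1/2$. So we obtain growing modes of
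the same period on the whole range $\alpha\in(\am/2,\am)$ claimed there. The same
is true for every monotone flow in $\mathcal K^+$ with $\theta\le1/2$. For the
flow of Remark \ref{R:stable}, the theorem applies only with $m>1$.
\end{remark}

\subsection{Reduction to a single operator}

Let $\Lambda=2\pi m/\alpha$, $\mathbb T=\mathbb R/\Lambda\mathbb Z$ and
$\Sigma=\mathbb T\times[0,h]$. Let $E$ be either $C^\beta(\Sigma)$ or
$C^{1+\beta}(\mathbb T)$; in the second case all coefficients are evaluated at
$s=h$. Put $E_1=\{f\in E:f_x\in E\}$, with the norm $\|f\|_E+\|f_x\|_E$.

\begin{lemma}\label{L:M}
For $\RE\lambda>0$, the operator $\lambda+u_\eps\partial_x:E_1\to E$ is
invertible. The operator
\[
M=M(\lambda,\eps)=I-\lambda(\lambda+u_\eps\partial_x)^{-1}:E\to E
\]
is holomorphic in $\lambda$. As $\eps\to0$ it converges in norm to
$M(\lambda,0)$, locally uniformly in $\lambda$. If $r\in E$ is $C^1$ in $x$, then
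so is $Mr$, and
\begin{equation}\label{E:M}
(\lambda+u_\eps\partial_x)Mr=u_\eps\partial_xr .
\end{equation}
\end{lemma}

\begin{proof}
Put $a(x)=\int_0^xdx'/u_\eps$, suppressing $s$. Since $a(\Lambda)<0$, we have
$|e^{\lambda a(\Lambda)}|<1$. So for $r\in E$ the equation
$\lambda f+u_\eps f_x=r$ has the unique periodic solution
\[
f(x)=\frac1{e^{\lambda a(\Lambda)}-1}\int_x^{x+\Lambda}
e^{\lambda(a(x')-a(x))}\frac{r(x')}{u_\eps(x')}\,dx' .
\]
It lies in $E$, and so does $f_x=(r-\lambda f)/u_\eps$. The operator
$\lambda+u_\eps\partial_x$ is affine in $(\lambda,u_\eps)$, and inversion is
analytic. With \eqref{E:coef}, this gives the dependence on $\lambda$ and $\eps$.
Identity \eqref{E:M} is immediate from the definition of $M$.
\end{proof}

Set
\[
\mathcal X=\{\psi\in C^{2+\beta}(\Sigma):\psi(x,0)=0\},\qquad
\mathcal Y=C^\beta(\Sigma)\times C^{1+\beta}(\mathbb T),
\]
and define $T(\lambda,\eps):\mathcal X\to\mathcal Y$ by
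\[
T(\lambda,\eps)\psi=\Big(\Delta_\eps\psi+GM\psi,\ \
\big[u_\eps B_\eps\psi+M\big(\Omega\psi+P_{\eps y}u_\eps^{-1}M\psi\big)
\big]_{s=h}\Big).
\]
Suppose that $T(\lambda,\eps)\psi=0$, and put
$\eta=-u_\eps^{-1}M\psi|_{s=h}$. Then $\eta\in C^{2+\beta}$, because $M$ preserves
$E_1=C^{2+\beta}(\mathbb T)$. By \eqref{E:M}, the pair $(\eta,\psi)$ satisfies the
three equations \eqref{GM} pointwise. The change of coordinates is of class
$C^{3+\beta}$. Thus \emph{each nonzero element of $\ker T(\lambda,\eps)$ gives a
growing mode with the period and regularity stated in
Theorem \ref{T:main}{\rm(a)}}.

By \eqref{E:Y}, \eqref{E:coef} and Lemma \ref{L:M}, $T(\lambda,\eps)$ is
holomorphic for $\RE\lambda>0$, and
\begin{equation}\label{E:conv}
\|T(\lambda,\eps)-T(\lambda,0)\|\to0\quad\text{as $\eps\to0$, locally uniformly
in $\lambda$.}
\end{equation}

By Schauder theory \cite[Chapter 6]{GT}, the flat Dirichlet--Neumann problem
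$\psi\mapsto(\Delta\psi,V(h)\psi_s|_{s=h})$ is an isomorphism
$\mathcal X\to\mathcal Y$. Hence so is
$\psi\mapsto(\Delta_\eps\psi,u_\eps B_\eps\psi|_{s=h})$ for small $\eps$. The
remaining terms of $T$ are bounded from $C^{1+\beta}(\Sigma)$ to $\mathcal Y$, so
they are compact on $\mathcal X$. By the Fredholm alternative, \emph{for small
$\eps$ and all $\RE\lambda>0$, the operator $T(\lambda,\eps)$ is invertible
whenever it is injective}.

\subsection{Proof of Theorem \ref{T:main}}

Part (b) follows from Theorem \ref{T:shear} and Corollary \ref{C:band}, since the
rational multiples of $\alpha$ are dense. We prove (a).

\emph{Step 1: the shear flow.} The coefficients of $T(\lambda,0)$ do not depend on
$x$, so it acts separately on the Fourier modes $e^{i\kappa x}\phi(s)$, where
$\kappa\in(\alpha/m)\mathbb Z$. For $\kappa=0$ we have $M=0$. The kernel equations
are then $\phi''=0$ and $\phi(0)=\phi'(h)=0$, so $\phi=0$.

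For $\kappa\ne0$ put $c=\uc+i\lambda/\kappa$, which is not real. Then $M$ is
multiplication by $V/(U-c)$, and
\[
T(\lambda,0)(e^{i\kappa x}\phi)=e^{i\kappa x}\Big(\phi''-\kappa^2\phi
-\frac{U''\phi}{U-c},\ \
V\Big[\phi'-\frac{U'\phi}{U-c}-\frac{g\phi}{(U-c)^2}\Big]_{s=h}\Big).
\]
So the kernel equations are the Rayleigh system \eqref{R} with wave number
$\kappa$. By hypothesis, therefore, there are $\lambda_0$ with $\RE\lambda_0>0$
and a nonzero $\psi_*\in\mathcal X$ such that $T(\lambda_0,0)\psi_*=0$.

Fix $\kappa\ne0$, and let $\phi$ solve the Rayleigh equation with $\phi(0)=0$ and
$\phi'(0)=1$. The system \eqref{R} has a nonzero solution exactly when
\[
F_\kappa(\lambda):=(U(h)-c)^2\phi'(h)-\big(g+U'(h)(U(h)-c)\big)\phi(h)=0 .
\]
This function is holomorphic for $\RE\lambda>0$. It is not identically zero,
because $F_\kappa/c^2\to\cosh\kappa h$ as $\lambda\to+\infty$. Hence the
$F_\kappa$ together have only countably many zeros. Choose
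$\rho\in(0,\RE\lambda_0)$ such that the circle
$\Gamma=\{|\lambda-\lambda_0|=\rho\}$ avoids all of them. On $\Gamma$ the operator
$T(\lambda,0)$ is injective, and hence invertible.

\emph{Step 2: the waves.} By \eqref{E:conv} and the compactness of $\Gamma$, there
is a constant $C$ such that $\|T(\lambda,\eps)^{-1}\|\le C$ on $\Gamma$ for all
small $\eps$. Suppose that $T(\lambda,\eps)$ is injective for every $\lambda$
inside $\Gamma$. Then $T(\lambda,\eps)^{-1}$ is holomorphic on the closed disc,
and the maximum modulus principle gives $\|T(\lambda_0,\eps)^{-1}\|\le C$.
Therefore
\[
\|\psi_*\|\le C\|T(\lambda_0,\eps)\psi_*\|
\le C\,\|T(\lambda_0,\eps)-T(\lambda_0,0)\|\,\|\psi_*\| .
\]
By \eqref{E:conv}, this is impossible for small $\eps$. So for every sufficiently
small $\eps$ the operator $T(\lambda,\eps)$ has a nonzero kernel at some $\lambda$
with $|\lambda-\lambda_0|<\rho$. In particular $\RE\lambda>0$, and we have the
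required growing mode. \qed

\end{document}
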